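# Embeddings of $k$-connected $n$-manifolds into $\mathbb R^{2n-k-1}$ in all codimensions greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify PL embeddings of closed $k$-connected $n$-manifolds into $\mathbb R^{2n-k-1}$ for all $k\ge1$ and $n\ge k+4$, with no parallelizability assumption. The answer is an exact sequence formed by the Whitney invariants and an action of $H_{k+1}(N)$, whose stabilizers we compute. In codimension three this proves the PL part of a conjecture of A. Skopenkov. We also classify smooth embeddings of 2-connected 6-manifolds into $\mathbb R^9$ and, modulo knots, of simply connected 5-manifolds into $\mathbb R^8$.

**Corollary.** *Up to isotopy there are exactly 144 PL embeddings $S^3\times S^3\to\mathbb R^9$.*

## 1. Introduction and main results

**Introduction.**

Let $E^m(N)$ be the set of embeddings $N\to\mathbb R^m$ up to isotopy. A subscript PL or DIFF specifies the category. Throughout, $N$ is a closed oriented $k$-connected $n$-manifold with $1\le k\le n-4$, and $N_0$ is $N$ without the interior of a ball $B^n$.

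The Whitney invariant is a bijection on $E^{2n-k}_{PL}(N)$ [Vr77], cf. [HH63]. About the next set, $E^{2n-k-1}(N)$, the following is known.

- Skopenkov [Sk10, Main Theorem 1.1.a] assumed $n\ge2k+6$ and, for $n-k$ odd, $(k+2)$-parallelizability. He proved that the Whitney invariants are surjective and that their fibres are the orbits of an action $b$. He asked for the stabilizers, and made a conjecture for $(n,k)=(5,1)$ and $(6,2)$.
- For $n\ge2k+6$ the set was enumerated algebraically by Yasui [Ya86], without parallelizability. See also Becker and Glover [BG71] for $k\ge2$.
- In the PL category the deleted product invariant is bijective for $n\ge k+5$ [Sk02].

None of this reaches $n=k+4$, that is, codimension three. As far as I know, even $S^3\times S^3$ in $\mathbb R^9$ was open; cf. the list of known cases in [Sk15, §1].

We treat the whole range $n\ge k+4$. Part (a) of Main Theorem 1.1 is a computation based on [Sk02]; for $n\ge2k+6$ it refines Yasui's. The essentially new results are part (b) and Theorems 1.3 and 1.4. Their proofs use the unlinked normal fields of [HH63] and the cones of [BG71, Vr89]. The invariant $u$ comes from the theory of 4-manifolds in $\mathbb R^7$ [BH70], where similar answers occur [CS21].

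**Main results.**

Put $H:=H_{k+1}(N)$ and $H[2]:=\{x\in H:2x=0\}$. Let $\rho$ be reduction modulo 2 and $Sq^i_*$ the dual of $Sq^i$. The class $w_2=w_2(N)$ can be nonzero only for $k=1$; it is then a homomorphism $H/2H\to\mathbb Z_2$. For $u\in H^2(N)=\operatorname{Hom}(H_2(N),\mathbb Z)$ let $d(u)\ge0$ generate the image of $u$. The invariants $W$, $W'$ and $u_f$ are given in Definitions 1.5.

**Main Theorem 1.1.** *Suppose that $E:=E^{2n-k-1}_{PL}(N)$ is non-empty. There is an exact sequence of sets with an action $b$:*
$$H\xrightarrow{\,b\,}E\begin{cases}\xrightarrow{W\times W'}H_{k+2}(N)\times H_{k+1}(N;\mathbb Z_2)\to0,&n-k\text{ even},\\ \xrightarrow{\ W\ }H_{k+2}(N;\mathbb Z_2)\to0,&n-k\text{ odd}.\end{cases}$$
*The stabilizer $I_f$ of an embedding $f$ is as follows.*

*(a) If $n\ge k+5$, then $I_f\supset2H$, and $I_f/2H$ is given by the table. For $n\ge2k+6$ the same holds in the smooth category.*

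| $n-k \bmod 4$ | $w_2=0$ | $w_2\ne0$ |
|---|---|---|
| 0 | $Sq^2_*\rho H_{k+3}(N)+\rho H[2]$ | $\ker w_2+\rho H[2]$ |
| 1 | $H/2H$ | $\ker w_2$ |
| 2 | $Sq^2_*\rho H_{k+3}(N)$ | $\ker w_2$ |
| 3 | $Sq^2_*H_{k+3}(N;\mathbb Z_2)$ | $H/2H$ |

*(b) If $n=k+4$, then $I_f=6H+H[2]+d(u_f)\ker u_f$. The last summand is absent for $k\ge2$.*

The range cannot be enlarged, because spheres knot in codimension two, and knot smoothly for $n=2k+5$.

**Corollary 1.2.** *(a) For a simply connected 5-manifold $N$, the set $E^8_{PL}(N)$ is in 1–1 correspondence with*
$$\coprod_{u\in H^2(N),\ \rho u=w_2}\ \frac H{2H}\times\frac H{6H+H[2]+d(u)\ker u}.$$

*(b) For a 2-connected 6-manifold $N$, the set $E^9_{PL}(N)$ is in 1–1 correspondence with $H_3(N;\mathbb Z_{12})$.*

*(c) If $k=1$, $n\equiv2\bmod4$, $w_2\ne0$ and $E\neq\emptyset$, then $W$ is two-to-one. So parallelizability cannot be dropped from [Sk10, Corollary 1.2.a].*

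**Theorem 1.3 (smooth embeddings in codimension three).**

*(a) Let $N$ be a simply connected 5-manifold. Take $u\in H^2(N)$ with $\rho u=w_2$, and put $d=d(u)$. On smooth embeddings $f:N\to\mathbb R^8$ with $u_f=u$, the invariant $W'$ takes all values if $d$ is odd or divisible by 8, and exactly half of them otherwise. For each value taken, the embeddings with these invariants, up to isotopy and connected sum with knots $S^5\to\mathbb R^8$, are in 1–1 correspondence with*
$$\{x\in H:12\mid u(x)\}\big/(H[2]+d\ker u).$$

*(b) Let $N$ be a 2-connected 6-manifold. Then $E^9_{DIFF}(N)$ is in 1–1 correspondence with $\mathbb Z_2\times\mathcal F$. Here $\mathcal F$ is the set of homotopy classes of stable framings of $N_0$ with Kervaire invariant zero.*

Our method applies to other ambient dimensions as well. Put $q:=m-n\ge3$. Let $\overline E^m(N)$ be the set of proper embeddings of $N_0$ into oriented $m$-balls, up to orientation-preserving isomorphism of the balls. Coning identifies $\overline E^m_{PL}(N)$ with $E^m_{PL}(N)$. A smooth proper embedding closes up if and only if its boundary is unknotted, and two closings differ by a knot. So, with $C_j^q:=E_{DIFF}^{j+q}(S^j)$, there is an exact sequence
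$$C_n^q\xrightarrow{\#}E^m_{DIFF}(N)\to\overline E^m_{DIFF}(N)\xrightarrow{\partial}C_{n-1}^q.\tag1$$

Let $SG_q$ be the monoid of degree one self-maps of $S^{q-1}$, and $SF_{q-1}$ the submonoid of based maps. Let $\mathcal L^m(N)$ be the set of homotopy classes of lifts, over $N_0$,

- of the stable normal bundle to $BSO_{q-1}$ (DIFF);
- of the stable normal spherical fibration to $BSF_{q-1}$ (PL).

**Reduction Theorem 1.4.** *For $m\ge n+3$ and $m\ge2n-2k+1$ there is a 1–1 correspondence $\overline E^m(N)\to\mathcal L^m(N)$.*

This removes the restriction $2m\ge3n+4$ from the theorem of Becker and Glover [BG71, Corollary 1.3].

**Definitions 1.5** (cf. [Sk10, §1]). Fix an embedding $f_0:N\to\mathbb R^{2n-k-1}$. The class $W(f)$ is carried by the self-intersection set of a general position homotopy from $f_0$ to $f$. The class $W'(f)$ is defined in the same way after passing to $\mathbb R^{2n-k}$.

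In codimension three let $z$ be the generator of $H^2(S^{n+3}-fN)\cong\mathbb Z$. The class $u_f\in H^2(N)$ corresponds to $z^2$ under Alexander and Poincaré duality.

The action $b$ is defined in §2.

## 2. Proofs

**Main tools.**

In this subsection $q=m-n\ge3$ and $m\ge2n-2k$, in either category. Put $l:=n-k-1$, so that $m\ge2l+2\ge8$. By [Wa71], $N_0$ has a handle decomposition with indices at most $l$. Let $K$ be the corresponding spine.

A *tube* is an oriented $q$-disc bundle $R$ over $N_0$, embedded in $S^m$ with its orientation preserved. In the PL case "bundle" means block bundle. Let $U\subset\partial R$ be the sphere bundle and $Q:=S^m-\operatorname{Int}R$.

A tube identifies its bundle stably with the normal bundle $\nu$ of $N_0$. So it gives a lift of $\nu$ to $BSO_q$ or to $B\widetilde{SPL}_q$. The PL lifts are the same as lifts of the underlying spherical fibration to $BSG_q$, because $\widetilde{PL}/\widetilde{PL}_q\simeq G/G_q$ for $q\ge3$ [RS68].

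**Tube Lemma 2.1.** *Every lift comes from a tube. A bundle isomorphism between tubes extends to an orientation-preserving automorphism of $S^m$ if and only if it respects the stable identifications with $\nu$ up to homotopy.*

*Proof.* A stable identification with $\nu$ is a stable framing of $R$. Automorphisms of $S^m$ preserve this framing. Conversely, immersion theory [Hi59, HP64] identifies stable framings of $R$ with regular homotopy classes of immersions $R\to\mathbb R^m$. Since $m\ge2l+2$, general position makes an immersion an embedding near $K$, and a regular homotopy an isotopy near $K$. Shrink $R$ into a small neighbourhood of $K$ and apply isotopy extension. ∎

A *field* is a section $s$ of $U$; in the PL case, a map sending each cell of $N_0$ into its block. By the Tube Lemma, $\mathcal L^m(N)$ is the set of pairs (tube, field), up to homotopy of the field and automorphisms of $S^m$ as above.

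A *cap* is a codimension zero submanifold $V\subset Q$ such that $V\cap R=U$ and $B:=R\cup V$ is a ball. A cap gives a proper embedding $N_0\subset B$, and every element of $\overline E^m(N)$ arises in this way.

Let $S^{q-1}$ be a fibre of $U$. General position, duality and the Hurewicz theorem give the following:
$$Q\text{ and }(V,S^{q-1})\text{ are }(q+k-1)\text{-connected},\qquad H_{q+k}(V)\cong H_{q+k}(Q)\cong H.\tag2$$

A *cone* in $X$, where $X=Q$ or $X=V$, is a map $h:cN_0\to X$ of the cone over $N_0$ whose restriction to the base is a field. Up to homotopy, cones are sections of a fibration over $N_0$ whose fibre has homotopy groups $\pi_{i+1}(X,S^{q-1})$. Since $l\le q+k-1$, statement (2) shows that every cap contains a cone and that every field extends to a cone in $Q$.

The next lemma is a relative form of the Stallings–Wall embedding up to homotopy type, cf. [Wa66].

**Engulfing Lemma 2.2.** *Let $Z$ be a compact 2-connected manifold of dimension $\mu\ge8$. Let $A\subset\partial Z$ be a compact simply connected codimension zero submanifold. Let $X\supset A$ be a compact simply connected polyhedron with $\dim(X-A)\le(\mu+1)/2$. Then every map $h:X\to Z$ identical on $A$ is homotopic rel $A$ to a homotopy equivalence onto a codimension zero submanifold $V$. Moreover, $V\cap\partial Z=A$ and the frontier of $V$ is simply connected.*

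*Proof.* Put $h$ in general position. The closure $S$ of its self-intersection set has dimension at most 1. Let $V_1$ be a regular neighbourhood of $hX$ meeting $\partial Z$ in $A$. By excision $H_*(V_1,X)\cong H_*(hS,S)$. This vanishes above degree 2 and is free in degree 2.

The manifold $V_1$ is obtained from a collar of $A$ by adding handles of index at most $\mu-4$. So the inclusion of the frontier into $V_1$, and that of the complement of $V_1$ into $Z$, are 3-connected. Hence any element of $\pi_1(V_1)$ or $\pi_2(V_1)$ can be killed by adding a handle inside $Z$. These properties persist after such additions.

Add 2-handles to obtain a simply connected $V_2$. Then $H_*(V_2,X)$ is free and concentrated in degree 2, and $\pi_2(V_2)\to H_2(V_2,X)$ is onto. Adding 3-handles along a basis gives $V$. ∎

**Cap Lemma 2.3.** *(a) Every cone in $Q$ is homotopic to a cone lying in a cap.*

*(b) If caps $V_0,V_1$ contain cones that are homotopic in $Q$, then they give the same element of $\overline E^m(N)$.*

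*Proof.* (a) Apply Lemma 2.2 to $Z=Q$, $A=U$ and $X=U\cup_s cK$. The space $R\cup V\simeq R\cup_s cK$ is contractible. Its boundary is the union of the frontier of $V$ and $R|_{\partial N_0}$, so it is simply connected. By the $h$-cobordism theorem $R\cup V$ is a ball.

(b) Apply Lemma 2.2 to
$$Z=Q\times I,\qquad A=V_0\times0\cup U\times I\cup V_1\times1,\qquad X=A\cup(cK\times I),$$
where $cK\times I$ is attached and mapped by the given homotopy. The space $(R\times I)\cup A$ has the homotopy type of $\Sigma K$, and $cK\times I$ cones it off. So, as in (a), $(R\times I)\cup V$ is a ball. Its boundary contains the two disjoint balls $(R\cup V_i)\times i$. Therefore $N_0\times I$ is a concordance between the two embeddings. In codimension at least three, concordance implies ambient isotopy [Hu70]. ∎

**Proof of the Reduction Theorem 1.4.**

Now $l<q+k-1$. By (2), a cone in a cap is unique up to homotopy, and so is the extension of a field to a cone in $Q$. Assign to a proper embedding its tube and the field of the cone in its cap. This is well defined by uniqueness of normal bundles. It is surjective by Lemmas 2.1 and 2.3.a, and injective by Lemmas 2.1 and 2.3.b. ∎

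**Proof of Main Theorem 1.1.b and Corollary 1.2.**

For $k\ge3$ the manifold $N$ is a PL sphere, and Zeeman's unknotting theorem applies. So let $(n,k)=(5,1)$ or $(6,2)$. Then $q=l=3$ and $H^3(K;G)=H\otimes G$. We compute $\overline E=\overline E^{n+3}(N)$ in both categories.

*Step 1: lifts.* Let $\Gamma$ be $\pi_3(SO/SO_2)$ in DIFF and $\pi_3(SG/SF_2)$ in PL. In DIFF, $\Gamma=\pi_3(SO)=\mathbb Z$. In PL we use $\pi_i(SF_2)=\pi_{i+2}(S^2)$. The group $\pi_4(S^2)$ stabilizes isomorphically, and $\pi_5(S^2)$ stabilizes onto $\langle\eta^3\rangle$. So $\Gamma=\mathbb Z_{24}/\langle\eta^3\rangle=\mathbb Z_{12}$.

Both spaces fibre with fibre $S^2$, over $SO/SO_3$ and $SG/SG_3$ respectively. Both are simply connected, and the fibre carries $\pi_2=\mathbb Z$. The generator of $\pi_3(S^2)$ maps to twice a generator of $\Gamma$, because $\pi_3(SO_3)\to\pi_3(SO)$ is multiplication by 2 and the $J$-homomorphism is onto. So the bases are 2-connected, with $\pi_3=\Gamma/2\Gamma$.

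Since $H^1(K)=0$, obstruction theory gives a free action of $H\otimes\Gamma$ on $\mathcal L^{n+3}(N)$. It covers a free transitive action of $H/2H$ on the classes of tubes. In particular, if one tube has a field, then all do.

*Step 2: invariants.* If a PL embedding is viewed in $\mathbb R^{n+4}$, its vertical field extends to a cone in the cap. So, by Theorem 1.4, its class in $E^{n+4}_{PL}(N)$ is the image of the class of its tube under $SG/SG_3\to SG/SF_3$. The latter space is 2-connected, and the map on $\pi_3$ is an isomorphism onto $\pi_3^s/\pi_6(S^3)=\mathbb Z_2$. By [Vr77], $W'$ is therefore a bijection from the classes of tubes to $H/2H$. Fix a tube from now on.

For a field $s$ let $z\in H^2(U)$ be the class that is the generator on fibres and vanishes on $s$. Define $u(s)\in H^2(N)$ by $z^2=u(s)z$. Then $\rho u(s)=w_2$. Changing $s$ with primary difference $c\in H^2(N)$ changes $u(s)$ by $\pm2c$, and every $c$ is realized. If $s$ extends to a cone in the cap $V$ of $f$, then $z$ extends to $V$. So $u(s)=u_f$, with the appropriate sign convention. By the definition of the Hopf invariant,
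$$\text{the boundary map }H_2(N)\cong\pi_4(V,S^2)\to\pi_3(S^2)=\mathbb Z\text{ is }\pm u_f.\tag3$$

Let $f,f'$ be PL embeddings with our tube, and let $s,s'$ be the fields of cones in their caps. By the Difference Lemma [Sk10, 2.4], the dual of $W(f)-W(f')$ takes on a 2-cycle $y$ the value $\pm\operatorname{lk}(y,fB^n-f'B^n)$. The cycle $s(y)$ is unlinked with $fN$, and $s'(y)$ is unlinked with $f'N$. So this value is $\pm\operatorname{lk}(s(y)-s'(y),f'N)$, the primary difference of the fields.

Since $H^2(N)$ is torsion-free, we conclude that $W\times W'$ is onto and has the same fibres as $(u,W')$.

*Step 3: the action.* Let $P_u$ be the set of homotopy classes of cones in $Q$ whose field has invariant $u$. By (2), the boundary and Hurewicz maps give $\pi_4(Q,S^2)\cong\mathbb Z\oplus H_2(N)$. So the group $H\oplus(H\otimes H_2(N))$ acts freely and transitively on $P_u$.

For $\tau\in H\otimes H_2(N)$ put $\tau(u):=(1\otimes u)\tau\in H$. By (3), the cones lying in a given cap form one orbit of the subgroup $D:=\{(\pm\tau(u),\tau)\}$.

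The Cap Lemma gives a surjection $\Phi$ from $P_u$ to the corresponding fibre of $(u,W')$. Let $\mathcal G$ be the group of orientation-preserving automorphisms of $S^{n+3}$ that restrict to bundle automorphisms of $R$. It acts on $P_u$. It commutes with the action above, because it acts trivially on $\pi_4(Q,S^2)$. By uniqueness of normal bundles, $\Phi(h)=\Phi(h')$ if and only if $h'\in\mathcal Gh+D$. Hence
$$b(x)\Phi(h):=\Phi(h+(x,0))$$
is a well-defined action, transitive on the fibre. Its stabilizer consists of the elements $a\mp\tau(u)$, where $(a,\tau)=\Psi h-h$ and $\Psi\in\mathcal G$.

*Step 4: the stabilizer.* Put $d=d(u)$ and $J:=\ker(2:H\to H\otimes\Gamma)$. Thus $J=H[2]$ in DIFF and $J=6H+H[2]$ in PL. We prove three claims about the pairs $(a,\tau)=\Psi h-h$. The last two concern only $k=1$ and $u\ne0$; otherwise $\tau(u)=0$.

(i) *The elements $a$ that occur are exactly those of $J$.*

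By the Tube Lemma, $a$ occurs if and only if the fields $s$ and $s+a$ give the same lift. By Step 1 this means that $2a=0$ in $H\otimes\Gamma$.

(ii) *Always $\tau(u)\in d\ker u$.*

Write $u=du_0$. By [Ba65], $N$ is a connected sum of $S^3$-bundles over $S^2$ and rational homology spheres. So $u_0$ is represented by a map $\varphi_0:N\to S^2$ that is constant on $B^5$. Take two regular fibres $Y,Y^*$. In the PL case make them subcomplexes; subdivision changes neither $P_u$ nor $\Phi$.

Let $\sigma(h)$ be the intersection number of the classes
$$[h(cY)]\in H_4(Q,U|_Y)\quad\text{and}\quad[h(cY^*)]\in H_4(Q,U|_{Y^*}).$$
Moving one regular value in the complement of the other does not change it. Clearly $\sigma(\Psi h)=\sigma(h)$.

Adding $(a,\tau)$ to $h$ adds to both classes the same absolute class $y=(u_0\otimes1)\tau\in H_4(Q)$. We have $y\cdot y=0$. The intersection of $y$ with either cone is its linking number with the fibre, which is $\pm u_0(y)$ with the same sign for both. So
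$$\sigma(h+(a,\tau))=\sigma(h)\pm2(u_0\otimes u_0)\tau.\tag4$$
For $(a,\tau)=\Psi h-h$ it follows that $\tau(u_0)\in\ker u$. This proves (ii).

(iii) *The pair $(0,x\otimes y-y\otimes x)$ occurs for all $x,y\in H$.*

We use a barbell diffeomorphism, cf. [BG19]. Let $D_1,D_2\subset D^8$ be disjoint parallel proper 3-discs, with meridian 4-spheres $S_1,S_2$. Their exterior is $X=S^4\times D^4\,\natural\,S^4\times D^4$.

By general position there is a loop of embeddings of $D_1$ in $D^8-D_2$, fixed near the boundary, whose trace is $S_2$. It preserves the normal framing, because $\pi_3(SO_5)\to\pi_3(SO_8)$ is injective. Isotopy extension gives a diffeomorphism $\Psi$ of $X$ fixed on $\partial X$.

Let $c_1,c_2\in H_4(X,\partial X)$ be the classes of the discs dual to $S_1,S_2$. By construction, the absolute class $\Psi c_1-c_1$ equals $\pm S_2$ modulo $S_1$. The map $\Psi$ preserves intersection numbers of relative cycles with disjoint boundaries, and $S_i\cdot S_j=0$. Hence the form $(\Psi c-c)\cdot c'$ is skew-symmetric, and so
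$$\Psi c-c=\pm\big((c\cdot S_1)S_2-(c\cdot S_2)S_1\big).$$

The pushed-off belt spheres of the 3-handles of $R$ generate $H_4(Q)=H$. Embed $X$ in $\operatorname{Int}Q$ so that $S_1,S_2$ are two of them, with classes $x,y$, and extend $\Psi$ by the identity. Apply the last formula to the cones over the 3-cells of $K$. This gives $\Psi h-h=\pm(0,x\otimes y-y\otimes x)$. Since $\Psi\mapsto\Psi h-h$ is a homomorphism, (iii) follows.

The elements $u(y)x-u(x)y$ generate $d\ker u$. So (i)–(iii) show that in both categories the stabilizer is
$$J+d\ker u.\tag5$$

This proves Main Theorem 1.1.b. For $n=5$, every $u$ with $\rho u=w_2$ is the Euler class of a plane bundle stably isomorphic to $\nu$ over $K$. This gives Corollary 1.2.a. Corollary 1.2.b follows from Theorem 1.4 and Step 1, and Corollary 1.2.c is read off the table. ∎

**Proof of Main Theorem 1.1.a.**

Here $m=2n-k-1$ and $q=n-k-1\ge4$.

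*Step 1: reduction to stable homotopy.* Remove from $N^2$ an invariant open regular neighbourhood of the diagonal $\Delta$. Let $M$ be the quotient of the result by the exchange of factors. Let $\lambda$ be the associated line bundle, and $t:=w_1(\lambda)$.

An embedding $f$ gives the nowhere zero section $fx-fy$ of $m\lambda$. This is a bijection from $E^m(N)$ to the homotopy classes of such sections, provided that $2m\ge3n+3-k$ in PL [Sk02] or $2m\ge3n+4$ in DIFF [Ha63]. These are our hypotheses.

Since $\dim M\le2m-4$, comparison with $f_0$ identifies the classes of sections with the stable cohomotopy group $\pi^{-1}(M^{-m\lambda})$. Atiyah duality then gives a bijection
$$\alpha:E^m(N)\to\pi_{k+2}(T).$$
Here $T$ is the Thom spectrum of $\zeta:=m\lambda-TM$ over $(M,\partial M)$, shifted so that its Thom class $\theta$ has degree 0.

The double cover of $M$ is simply connected. So a class of degree at most 2 in $H^*(M;\mathbb Z_2)$ is determined by its restrictions to the double cover and to a fibre $\mathbb RP^{n-1}\subset\partial M$. On that fibre $\zeta$ is stably $q\lambda$. In particular, $w_1(\zeta)=qt$.

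*Step 2: homology of $T$.* By excision we may replace $(M,\partial M)$ by the Borel construction of $(N^2,\Delta)$. To $(x,y)\in N^2$ assign the loop in $\Sigma N$ that goes up the meridian of $x$ and down the meridian of $y$. Exchanging $x$ and $y$ reverses the loop, and for $x=y$ the loop has a canonical symmetric contraction.

So we obtain a map $e$ from the Thom space of $\lambda$ over this pair to $\Sigma N$. Together with the projection to $\mathbb RP^\infty$, it induces
$$e_*:H_i(T)\to H_i\big((N,*)\times\mathbb RP^\infty;\mathbb Z^{tw}\big),$$
where the coefficients are twisted exactly when $n-k$ is odd.

On double covers this is $pr_{1*}-pr_{2*}:H_i(N^2,\Delta)\to H_i(N,*)$, which is bijective for $i\le2k+1$ and always onto. Hence $e_*$ is bijective for $i\le k+2$ and onto for $i=k+3$. Thus $T$ is $k$-connected, and $H_{k+1}(T;\mathbb Z_2)=H/2H$. Whitehead's exact sequence [Wh50] reads
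$$H_{k+3}(T)\xrightarrow{Sq^2_*\rho}H/2H\xrightarrow{\eta}\pi_{k+2}(T)\to H_{k+2}(T)\to0.\tag6$$

By the Künneth formula, $H_{k+2}(T)$ is $H_{k+2}(N)\oplus H/2H$ for $n-k$ even, and $H_{k+2}(N;\mathbb Z_2)$ for $n-k$ odd. The first coordinate is projection to $N$. The second is cap product with $t$ followed by projection.

*Step 3: the maps in (6).* The Hurewicz image of $\alpha(f)$ is the cycle of unordered pairs of points identified by a general position homotopy from $f_0$ to $f$. Applying $e_*$ and projecting to $N$ gives the self-intersection cycle. Passing to $\mathbb R^{m+1}$ caps the cycle of pairs with $t$. So the last map in (6) is $W\times W'$ or $W$, up to sign.

We take $b$ from [Sk10, Definition 1.4]. The complement $C$ of $fN_0$ is $(n-2)$-connected, with $\pi_{n-1}(C)\cong H$. To obtain $b(x)f$, add the spheroid $x\circ\eta$ to the disc $fB^n$. Then make the result embedded by Irwin's theorem, or by Haefliger's in DIFF.

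Suppose that $f'=f$ on $N_0$, and let $y\in\pi_n(C)$ be the difference of the two discs. The two sections agree on pairs of points of $N_0$. Let $N_1\subset\operatorname{Int}N_0$ be a smaller copy of $N_0$. The inclusion of $(B^n,\partial B^n)\times N_1$ into the pair (unordered pairs in $N$, unordered pairs in $N_0$) is an isomorphism on cohomology with any local coefficients.

So the difference of the sections is given by the Gauss map $S^n\times N_1\to S^{m-1}$, that is, by the Spanier–Whitehead dual of $y$. Thus $\alpha(f')-\alpha(f)=j_*y$ for a stable map $j:\Sigma^{k+2-n}C\to T$. On homology, $j$ is duality followed by the inclusion $N\times*\subset N^2$. Hence
$$\alpha(b(x)f)=\alpha(f)+\eta x.$$
This proves exactness and shows that $I_f/2H=Sq_*^2\rho H_{k+3}(T)$.

*Step 4: the Steenrod square.* For $x\in\tilde H^*(N;\mathbb Z_2)$ define $\hat x\in H^*(M,\partial M;\mathbb Z_2)$ by requiring $e^*\Sigma x$ to be $\hat x$ times the Thom class of $\lambda$. Naturality of $Sq$ gives $(1+t)Sq\,\hat x=\widehat{Sq\,x}$.

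Write $w:=w_2(N)$. The class $\hat w$ lifts to $w\otimes1+1\otimes w$ and vanishes on $\partial M$. By Step 1, $w_2(\zeta)=\binom q2t^2+\hat w$. With $p:=q-1$ we obtain, for $x\in H^{k+1}(N;\mathbb Z_2)$,
$$Sq^2(\theta\hat x)=\theta\Big(\widehat{Sq^2x}+p\,t\,\widehat{Sq^1x}+\tbinom p2t^2\hat x+\hat w\hat x\Big).\tag7$$

Let $\varepsilon_i$ generate $H_i(\mathbb RP^\infty;\mathbb Z_2)$. By the Künneth formula, $\rho e_*H_{k+3}(T)$ is spanned by the following classes.

- For $n-k$ even: $\rho z\times\varepsilon_0$ and $y\times\varepsilon_1+Sq^1_*y\times\varepsilon_2$, where $z\in H_{k+3}(N)$ and $y\in H_{k+2}(N;\mathbb Z_2)$.
- For $n-k$ odd: $z\times\varepsilon_0+Sq_*^1z\times\varepsilon_1$ and $y\times\varepsilon_2$, where $z\in H_{k+3}(N;\mathbb Z_2)$ and $y\in H/2H$.

For $w=0$, evaluate (7) on these classes. Using $Sq^1Sq^1=0$ and $Sq^1_*H_{k+2}(N;\mathbb Z_2)=\rho H[2]$, we get the first column of the table.

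Let $w\ne0$, so that $k=1$. For $a,c\in H$, the class $a\times c$ gives an element of $H_4(T)$ killed by $e_*$. On it (7) takes the value $w(a)x(c)+w(c)x(a)$. So $I_f/2H$ contains all $w(a)c+w(c)a$, and these span $\ker w$.

It remains to test $x=w$. Since $\hat w^2=Sq^2\hat w$, the bracket in (7) becomes
$$(p+1)\,t\hat w_3+\big(\tbinom p2+1\big)t^2\hat w,\qquad w_3=Sq^1w.\tag8$$
For $n-k\equiv0,1,2,3\bmod4$ this is $t\hat w_3$, $0$, $t\hat w_3+t^2\hat w$ and $t^2\hat w$, respectively. On the classes listed above, the second and third vanish and the fourth does not. The first vanishes exactly when $w$ vanishes on $H[2]$. This gives the second column. ∎

**Proof of Theorem 1.3.**

We work in the smooth category. By [Le65, Ha66] there is an exact sequence
$$\pi_{j+1}(SG_3,SO_3)\to\pi_{j+1}(G/O)\to C_j^3\xrightarrow{\omega}\pi_j(SG_3,SO_3)\to\pi_j(G/O).$$
For a framed knot with exterior $X$, the class $\omega$ is the restriction to $\partial X=S^j\times S^2$ of a homotopy equivalence $X\to S^2$. A knot $S^5\subset S^8$ that bounds a framed manifold in $D^9$ is the image of the Kervaire invariant of that manifold under $\mathbb Z_2=\pi_6(G/O)\to C_5^3$ [Le65].

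Let $S^3=SU(2)$ act on $S^2=\mathbb CP^1$. Suppose that $H^1(Z)=0$ and that $g,g':Z\to S^2$ induce the same map on $H^2$. Then $g'=\mu\cdot g$ for a map $\mu:Z\to S^3$, unique up to homotopy. Indeed, an isometry between two complex lines in $\mathbb C^2$ extends uniquely to an element of $SU(2)$.

Taking $Z=S^j\times S^2$ gives $\pi_j(SG_3)=\pi_j(SO_3)\oplus\pi_{j+2}(S^3)$ for $j\ge3$. So $\pi_j(SG_3,SO_3)$ is $\mathbb Z_{12},\mathbb Z_2,\mathbb Z_2$ for $j=4,5,6$. Recall that $\pi_j(G/O)=\mathbb Z,0,\mathbb Z_2,0$ for $j=4,5,6,7$. The map $\pi_6(SG_3,SO_3)\to\pi_6(G/O)$ is the stabilization of $\pi_8(S^2)=\eta\circ\pi_8(S^3)$, and it is zero since $\pi_5^s=0$. Therefore:

- $\omega$ is an isomorphism on $C_4^3\cong\mathbb Z_{12}$ and on $C_6^3\cong\mathbb Z_2$;
- $\pi_6(G/O)$ injects into $C_5^3$, which has order 4.

Stabilization identifies $\pi_6(S^3)$ with $2\mathbb Z_{24}\subset\pi_3^s$. For a knot $S^4\subset S^7$, the class $\omega$ then becomes the framed bordism class of a regular fibre of $\mu:S^4\times S^2\to S^3$.

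Let $n=5$, and let $h\in P_u$ with $u=du_0\neq0$. The field of $h$ splits the normal bundle of $N_0$ as $L\oplus\mathbb R$, where $L$ is pulled back along $\varphi_0$. So the fibre $Y$ of $\varphi_0$ is framed in $\mathbb R^8$, and it has a class $[Y]\in\mathbb Z_{24}$.

**Boundary Lemma 2.4.** *We have $\omega\partial\Phi(h)=\pm d[Y]\pm d^2\sigma(h)$, with signs independent of $h$. For $u=0$ we have $\partial\Phi(h)=0$.*

*Proof.* The bundle $L$ is the pull-back of the Hopf bundle along $\varphi:=\delta\varphi_0$, where $\delta(w)=w^d$. For $u=0$ take $\varphi$ constant. Collapsing the field maps $U$ to the Thom space of $L$, and then to the Thom space $\mathbb CP^2$ of the Hopf bundle.

The map $U\cup_s cN_0\to V$ is a homotopy equivalence. So our map extends to $\gamma:V\to\mathbb CP^2$ such that $\gamma h$ is null-homotopic relative to the base. Let $X:=V\cap\partial B$ be the exterior of the boundary knot. On $\partial X=S^4\times S^2$ the map $\gamma$ is the projection to a line $\mathbb CP^1$.

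Take a regular value $v$ in the zero section, off this line. Then $\gamma^{-1}(v)$ is a framed bordism from $d$ copies of $Y$ in $U$ to a framed manifold $Y'\subset X$. So $[Y']=\pm d[Y]$.

Complete $\gamma^{-1}(v)$ to a chain in $B$ bounded by $Y'$, by adding the cone $h$ over $\varphi^{-1}(v)$ and a cylinder in $U|_{\varphi^{-1}(v)}$. Do the same for a nearby value. The two preimages are disjoint. Each has zero intersection number with the other added chain, because $\gamma h$ is null-homotopic. So the self-linking number of $Y'$ in $S^7$ is $\pm d^2\sigma(h)$.

Choose coordinates with $v=[0:0:1]$ and $\mathbb CP^1=\{x_3=0\}$. Take a homotopy equivalence $r:X\to\mathbb CP^1$, and identify the tautological line bundles pulled back along $r$ and $\gamma$. A unit vector of this bundle gives a unit vector $\hat r\in\mathbb C^2$, and a vector in $\mathbb C^3$ whose first two coordinates we call $\hat\gamma$. There is a unique quaternion-valued function $\mu$ on $X$ with $\hat\gamma=\mu\hat r$.

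We have $\mu^{-1}(0)=Y'$, and $\mu\cdot r$ is the projection on $\partial X$. The preimage under $\mu$ of a ray shows that $Y'$, framed by $\mu$, has class $\pm\omega$. It also shows that this framing has self-linking number zero, since $H_3(\partial X)=0$.

The two framings of $Y'$ differ by right multiplication by $\hat r:Y'\to S^3$. Such a change alters both the self-linking number and the framed bordism class by $\pm\deg\hat r$. So $\deg\hat r=\pm d^2\sigma(h)$, and the formula follows. For $u=0$ the bordism shows $[Y']=0$, and the self-linking number is zero as before. ∎

*Proof of (a).* By (1) we must describe $\partial^{-1}(0)$. For $u=0$ the claim follows from (5), so let $u\ne0$.

Changing the lift by $x\in H\otimes\Gamma=H$ changes the stable framing of $N_0$ by $x$, and so changes $[Y]$ by $\pm u_0(x)$. The action $b(x)$ changes the lift by $\pm2x$, and preserves $\sigma$ by (4). Hence it changes $\omega\partial$ by $\pm2u(x)\in\mathbb Z_{24}$.

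So an orbit of $b$ meets $\partial^{-1}(0)$ if and only if $\omega\partial\in2d\mathbb Z_{24}$ on it. The intersection is then one orbit of $\{x:12\mid u(x)\}$, with stabilizer (5).

By the lemma, $\omega\partial\in d\mathbb Z_{24}\cap2\mathbb Z_{24}$. This group equals $2d\mathbb Z_{24}$ if $d$ is odd or divisible by 8. Otherwise $2d\mathbb Z_{24}$ has index two in $d\mathbb Z_{24}$ and contains $d^2\sigma(h)$. The condition is then that $[Y]$ be even. This parity is a non-constant affine function of the class of the tube, so it selects half of the values of $W'$. ∎

*Proof of (b).* By Smale's theorem $N$ is a connected sum of copies of $S^3\times S^3$. By Theorem 1.4, $\overline E^9(N)$ is the set of stable framings of $N_0$.

Given a framing, embed $N_0\times D^2$ in $S^8$ as in Lemma 2.1, and push the interior of $N_0$ into $D^9$. This realizes the corresponding class. Its boundary knot is the image of the Kervaire invariant in $C_5^3$. So $\partial^{-1}(0)=\mathcal F$. It remains to show that $C_6^3$ acts freely.

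Take a framing in $\mathcal F$. The framed 7-manifold swept out by the pushing gives a map $V\to S^2$ that is the projection $pr$ on $U=N_0\times S^2$. Close up the embedding. The exterior of the closed embedding deformation retracts to $V$, so the map extends to it. Over $B^6$ the extension defines an element of $\pi_6(SG_3,SO_3)$, and adding a knot changes this element by $\pm\omega$.

We thus obtain two closings $f,f'$, with maps $g,g'$ from their exteriors to $S^2$. On the boundary $N\times S^2$ we have $g=pr$ and $g'=\mu'\cdot pr$. Here $\mu'$ is the collapse $N\times S^2\to S^8$ followed by the generator of $\pi_8(S^3)$.

Suppose that $f$ and $f'$ are isotopic. Then the exterior $C'$ of $f'$ has a map to $S^2$ that is a rotation on each normal sphere. Write it as $\mu\cdot g'$ with $\mu:C'\to S^3$. On $N\times S^2$ we get $\mu\mu'\simeq\mu_1$, where $\mu_1$ factors through $N$.

Both $\mu$ and $\mu'$ are null-homotopic on $N_0\times*$, because this section extends to a cone in $C'$. Hence $\mu_1$ is null-homotopic on $N_0$, and $\mu$ is null-homotopic on $N_0\times S^2$. Now $C'\simeq(N_0\times S^2)\cup cN_0$, and $N_0$ is a retract of $N_0\times S^2$. So $\mu$ is null-homotopic on $C'$.

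Therefore $\mu'\simeq\mu_1$. Restricting to $N\times*$ shows that both are null-homotopic. This is impossible, since $S^3$ is a loop space and the top cell of $N\times S^2$ splits off after one suspension. ∎

## 3. Remarks

(a) *The group extension.* For $n\ge k+5$ the bijection $\alpha$ makes $E$ an abelian group with zero $f_0$, and (6) is an exact sequence of groups. The extension is determined by $2f$ for those $f$ with $2W(f)=0$.

If the Hurewicz image of $\alpha(f)$ is the integral Bockstein of a class $c\in H_{k+3}(T;\mathbb Z_2)$, then $2\alpha(f)=\eta\,Sq^2_*c$. For $n-k$ even take $e_*c=z\times\varepsilon_0+W'(f)\times\varepsilon_2$, where $z$ has Bockstein $W(f)$. For $n-k$ odd take $e_*c=W(f)\times\varepsilon_1$. Formulas (7) and (8) give $2f=b(x)f_0$, with $x$ as follows.

| $n-k\bmod4$ | $w_2=0$ | $w_2\ne0$ |
|---|---|---|
| 0 | $Sq^2_*z+W'(f)$ | $0$ |
| 2 | $Sq^2_*z$ | $W'(f)$ |
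| odd | $Sq^1_*W(f)$ | $0$ |

Together with Main Theorem 1.1, this answers parts (a) and (c) of the Open Problem in [Sk10] for $k\ge1$.

(b) *The conjecture of [Sk10, §3].* By Main Theorem 1.1.b, in codimension three $b$ factors through $H_{k+1}(N;\mathbb Z_6)$. This is the PL part of the conjecture. The smooth part needs two corrections. For $n=5$, the element $b(x)$ preserves smoothability only when $12\mid u(x)$. Also, $C_5^3$ and $C_6^3$ have orders 4 and 2, rather than the orders 2 and 1 listed there.

(c) *Other codimensions.* Let $N$ be a $(j-1)$-connected $2j$-manifold with $j\ge3$. For every $q\ge3$, Theorem 1.4 shows that $E^{2j+q}_{PL}(N)$ is either empty or in 1–1 correspondence with $H^j(N;\pi_j(SG/SF_{q-1}))$.

(d) *What is not proved.* The PL classification above is complete for $k\ge1$, but the smooth one is not. For $n=5$ we have not found the stabilizers of the action of the four knots in $C_5^3$. For $k+5\le n\le2k+5$ we have computed neither $\#$ nor $\partial$ in (1). The case $k=0$ is not considered.
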